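\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Loops}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\vvv}{|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Mather sets of typical matrices]{Linearly recurrent counterexamples to the finiteness conjecture have measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Maesumi conjectured that the joint spectral radius of almost every finite set of matrices is attained along a periodic sequence. We prove, in every dimension and over both the real and the complex numbers, that for almost every such set all linearly recurrent subshifts of the Mather set are periodic. No positivity, domination or transversality is assumed. The same null set contains every set of matrices which has a Sturmian extremal sequence, or an aperiodic extremal sequence which is a morphic image of a Sturmian sequence. The conjecture itself remains open.

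The proof carries approximate identities from the given matrices to commuting ones along isospectral varieties. It uses a theorem on periodic Jacobi matrices and an estimate for plurisubharmonic functions, both of which are proved in appendices.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and let $\A=(A_1,\ldots,A_m)$ be a tuple of $d\times d$ matrices over $\F$. For a word $w=w_1\cdots w_n$ in the letters $1,\ldots,m$ write $A_w:=A_{w_n}\cdots A_{w_1}$ and $|w|:=n$. The \emph{joint spectral radius} of $\A$ is
\[\varrho(\A):=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}.\]
The tuple has the \emph{finiteness property} if $\rho(A_w)=\varrho(\A)^{|w|}$ for some nonempty word $w$, where $\rho$ is the ordinary spectral radius. J.~Lagarias and Y.~Wang \cite{LW} conjectured that this is always so. T.~Bousch and J.~Mairesse \cite{BM} showed that it is not, and further counterexamples followed \cite{BTV,HMST,JP,MS}. In all of these examples the maximal growth takes place along a Sturmian sequence. Computations nonetheless tend to find a periodic optimum, and M.~Maesumi \cite[Conjecture 8]{Mae} conjectured that the counterexamples have Lebesgue measure zero.

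I.~D.~Morris \cite{Mor13} showed that the sequences of maximal growth are governed by a subshift, the \emph{Mather set} of $\A$. This set contains a periodic orbit precisely when the finiteness property holds. Maesumi's conjecture therefore leads to the question of which infinite minimal subshifts can lie in the Mather set for a set of tuples of positive measure. J.~Bochi and P.~Laskawiec raise a question of this kind in \cite[Question 5.4]{BL}.

The earlier results of which we know concern real $2\times2$ matrices. Morris and N.~Sidorov \cite{MS} proved that the counterexamples in certain one-parameter families have Hausdorff dimension zero. Laskawiec \cite{Las} and R.~Gao \cite{Gao} established the conjecture for large classes of pairs, and Bochi and M.~Rams \cite{BR} proved that the Mather set has zero entropy under domination and non-overlapping conditions. The measure estimates in \cite{MS,Las,Gao} are obtained by multiplying one matrix by a scalar. This perturbation detects only the frequencies of letters, so it gives no information about, for example, a subshift made of the blocks $12$ and $21$. For Birkhoff averages over expanding maps G.~Contreras \cite{Con} proved that generic maximising measures are periodic, but he has an infinite-dimensional space of perturbations. Even with such a space, Sturmian measures can be stably maximising for other systems \cite{HJXZ}.

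In this article we exclude, in every dimension, all aperiodic linearly recurrent subshifts, together with a second class which contains all Sturmian subshifts. Both classes are uncountable, and a single null set serves for all of their members. We do not prove Maesumi's conjecture: minimal sets outside these two classes, in particular those of superlinear complexity, are not reached by our arguments.

\section{Notation and statement of main theorems}

Let $\Mat_d(\F)$ be the space of $d\times d$ matrices over $\F$, with the Euclidean operator norm $\|\cdot\|$. Let $\sigma$ be the shift on $\{1,\ldots,m\}^{\Z}$, and write $x[i,j):=x_i\cdots x_{j-1}$. A $\sigma$-invariant probability measure $\mu$ is \emph{maximising} for $\A$ if
\[\lim_{n\to\infty}\frac1n\int\log\|A_{x[0,n)}\|\,d\mu(x)=\log\varrho(\A).\]
The \emph{Mather set} $Z_\A$ is the union of the supports of these measures. It is the two-sided version of the set defined in \cite{Mor13}.

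A \emph{factor} of a minimal subshift $K$ is a word which occurs in its elements. Let $\pp(n)$ be the number of factors of length $n$. Let $\rr(n)$ be the least integer such that each factor of length $\rr(n)$ contains all factors of length $n$, and note that $\pp(n)\le\rr(n)$. We call $K$ \emph{linearly recurrent} if $\rr(n)=O(n)$.

\begin{theorem}\label{main}
Let $d,m\ge2$. There is a set $\mathcal N\subset\Mat_d(\F)^m$ of Lebesgue measure zero such that, for every $\A\notin\mathcal N$, every linearly recurrent subshift contained in $Z_\A$ is a periodic orbit.
\end{theorem}

\begin{theorem}\label{second}
The set $\mathcal N$ may be chosen to have the following further property. Let $\A\notin\mathcal N$, and let $K\subseteq Z_\A$ be an infinite minimal subshift with $\pp(n)=O(n)$ and $\liminf\rr(n)/n<\infty$. Then for arbitrarily large $q$ there is a continuous map $\phi\colon K\to\Z/q\Z$ such that $\phi\circ\sigma=\phi+1$.
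\end{theorem}

The inclusion $K\subseteq Z_\A$ forces certain polynomials in the entries of $\A$ to be very small. For typical $\A$ they remain small on a tiny ball (\S\ref{prelim}). We do not attempt to analyse them there. Instead we transport their smallness to tuples of the form $(M,\ldots,M)$, near which we can compute. This is possible because the Lyapunov exponents over $K$ are uniformly approximated by the eigenvalues of a single product (\S\ref{iso}).

In \S\ref{proofs} this idea is used twice. The first application, combined with Appendix \ref{jacobi}, produces the maps $\phi$ of Theorem \ref{second} and bounds the number of coordinates on which they depend. When $K$ is linearly recurrent these maps force a rectangular configuration of four factors. The second application, which relies on Appendix \ref{pluri}, rules this configuration out. Consequences for individual sequences are given in \S\ref{appl}.

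\section{Preliminaries to the proofs}\label{prelim}

From now on $K$ is an infinite minimal subshift, and $L\ge2$ is an integer such that $\pp(n)\le Ln$ for all $n$ and $\rr(n)\le Ln$ for infinitely many $n$. We call the latter integers \emph{recurrence scales}. If $K$ is linearly recurrent we choose $L$ so that every $n$ is a recurrence scale. A \emph{chain} is a sequence of recurrence scales with $N_1\ge9$ and $N_{j+1}\ge20LN_j$.

The \emph{Rauzy graph} $G_N$ has the factors of length $N$ as vertices and those of length $N+1$ as edges. It is strongly connected and is not a cycle. Let $\qq(N)\le LN$ be the greatest common divisor of the lengths of its closed walks. Then $\qq(N)$ divides $\qq(N+1)$. Moreover a map $\phi\colon K\to\Z/q\Z$ which satisfies $\phi\circ\sigma=\phi+1$ and depends only on $x[0,N)$ exists if and only if $q$ divides $\qq(N)$.

Fix a vertex of $G_N$, and let $\Loops_N$ be the set of words $X$ with $N\le|X|\le8LN$ which are read along closed walks at that vertex. Every subword of the periodic sequence $X^\infty$ of length at most $N+1$ is a factor of $K$.

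\begin{lemma}\label{loops}
The lengths of the words in $\Loops_N$ have greatest common divisor $\qq(N)$. There are $X,Y\in\Loops_N$ such that $XY\in\Loops_N$ and $XY\ne YX$.
\end{lemma}
\begin{proof}
For each edge $e$ let $X_e$ be the closed walk which goes to $e$ and returns by shortest paths, so that $|X_e|\le2LN$. Modulo the greatest common divisor of these lengths, the distance from the base vertex increases by one along every edge. That divisor is therefore $\qq(N)$. Let $X$ be a power of a simple cycle at the base vertex with $N\le|X|\le3LN$. The words $X$ and $XX_e$ prove the first claim. For the second take $Y=XX_e$, where $e$ does not lie on the simple cycle.
\end{proof}

Let $\mathcal W_n$ be the set of words of length at most $n$ which have at most $10Lk$ distinct subwords of each length $k$. It depends only on $m$, $L$ and $n$. It contains all factors of $K$, and all words of each $\Loops_N$, of length at most $n$. The following count is a known property of Lempel--Ziv parsing; compare \cite{RRRS}.

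\begin{lemma}\label{count}
We have $\log\#\mathcal W_n=O(\log^2n)$.
\end{lemma}
\begin{proof}
Cut $w\in\mathcal W_n$ into phrases, each being the shortest prefix of the remaining word which has no occurrence starting earlier in $w$. The last phrase may be incomplete. A window of length $4k$ which contains a complete phrase is the first occurrence of its word, so there are at most $40Lk$ such windows. Each contains at most four phrases with length in $[k,2k)$, and all but $O(1)$ of these phrases lie in at least $2k$ windows. Hence there are $O(\log n)$ phrases in all. A phrase is determined by an earlier position, a length and a last letter.
\end{proof}

Put $r_n:=\exp(-\log^3n)$.

\begin{lemma}\label{sard}
Let $\mathcal Q_n$ be sets of real polynomials on $\R^k$, of degree $n^{O(1)}$, with $\log\#\mathcal Q_n=O(\log^2n)$. For almost every $x\in\R^k$, every $C>0$ and all large $n$,
\[|Q(x+y)-Q(x)|\le\tfrac12|Q(x)|\qquad(Q\in\mathcal Q_n,\ y\in\C^k,\ |y|\le Cr_n).\]
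\end{lemma}
\begin{proof}
We may assume that $\mathcal Q_n$ is closed under partial differentiation. Let $t=\exp(\log^{5/2}n)$. If $|\partial_jQ(x)|>t|Q(x)|$, then $x_j$ is within $(\deg Q)/t$ of a root of $Q$ regarded as a polynomial in $x_j$. Within a unit cube this happens on a set of measure at most $2(\deg Q)^2/t$. By the Borel--Cantelli lemma, for almost every $x$ and all large $n$ we have $|\partial^\alpha Q(x)|\le t^{|\alpha|}|Q(x)|$ for all $Q\in\mathcal Q_n$ and all $\alpha$. Now apply Taylor's formula.
\end{proof}

We can now define $\mathcal N$. For $1\le p<d$ write
\[B_w:=\wedge^pA_w,\qquad\tau_w:=\tr B_w,\qquad\mathcal Y:=\{(1,j,\ldots,j^{D-1})^T:1\le j\le4D\},\]
where $D=\binom dp$. Apply Lemma \ref{sard}, for every $L$ and $p$, to the following polynomials in the real coordinates of $\Mat_d(\F)^m$: the squared Hilbert--Schmidt norms of the matrices $\wedge^kA_w$, and
\begin{equation}\label{polys}
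|\tau_X|^{2|Y|}-|\tau_Y|^{2|X|},\qquad
|y^TB_{w_1}y\cdot y^TB_{w_2}y|^2-|y^TB_{w_3}y\cdot y^TB_{w_4}y|^2.
\end{equation}
Here $y\in\mathcal Y$ and all words range over $\mathcal W_n$. To the resulting null sets add the tuples which are reducible over $\C$, those which contain a singular matrix, and those with $|\det A_a|=|\det A_b|$ for some $a\ne b$. Finally add every tuple which has a subtuple, of at least two matrices, lying in the corresponding null set. This is $\mathcal N$.

Fix $\A\notin\mathcal N$ and suppose that $K\subseteq Z_\A$. Passing to a subtuple, we assume that every letter occurs in $K$. The polynomials which we shall use are homogeneous, so we also assume that $\varrho(\A)=1$. Constants $C,c>0$ and $\theta\in(0,1)$ may depend on $\A$ and $K$, and may change from line to line.

Let $\mathcal B_n$ be the ball of radius $r_n$ about $\A$ in $\Mat_d(\C)^m$. For large $n$ and words in $\mathcal W_n$ we have:
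\begin{enumerate}
\item[(T1)] throughout $\mathcal B_n$, the norm $\|\wedge^kA_w\|$ is at least $c$ times its value at the centre;
\item[(T2)] throughout $\mathcal B_n$, each function in \eqref{polys} has modulus at most twice its modulus at the centre.
\end{enumerate}
When $\F=\R$ these follow by applying Lemma \ref{sard} with complex increments, and using $|\sum z_i^2|\le\sum|z_i|^2$ and $\big||z|^2-|z'|^2\big|\le|z^2-z'^2|$.

Since $\A$ is irreducible its products are bounded. By \cite[Theorem 2.3]{Mor13}, every product along $K$ has norm one with respect to an extremal norm. In this situation \cite[Theorem 2.2]{Mor10} provides a H\"older continuous invariant splitting $\C^d=\mathcal V(x)\oplus\mathcal V'(x)$ over $K$. The products act isometrically on $\mathcal V$ for the extremal norm, and contract $\mathcal V'$ at a uniform exponential rate. From now on $p:=\dim\mathcal V\ge1$. We have $p<d$, because otherwise every determinant would have modulus one.

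Give $\wedge^p\C^d$ the norm $\vvv y\vvv:=\sup_w\|B_wy\|$, where $w$ may be empty, so that $\vvv B_a\vvv\le1$. Let $v(x)$ be a unit vector spanning $\wedge^p\mathcal V(x)$. Let $v^*(x)$ be the functional which vanishes on the invariant complement and has $v^*(x)v(x)=1$. The continuous function $\vvv B_{x_0}v(x)\vvv\le1$ has products along orbits bounded away from zero, so by minimality it equals one. Thus for $x\in K$,
\begin{equation}\label{split}
B_{x[0,n)}v(x)=\omega\, v(\sigma^nx),\qquad B_{x[0,n)}=\omega\,v(\sigma^nx)v^*(x)+O(\theta^n),\qquad\vvv v^*(x)\vvv\le1,
\end{equation}
where $\omega=\omega(x,n)$ has modulus one. The last inequality follows from the second formula on letting $n\to\infty$.

For a word $W$ and a tuple of invertible matrices define
\[\Lambda_k^W:=\frac{\log\rho(\wedge^kA_W)}{|W|},\qquad\lambda_k(W):=\frac{\log\|\wedge^kA_W\|}{|W|},\qquad\gamma^W:=2\Lambda_p^W-\Lambda^W_{p-1}-\Lambda^W_{p+1}.\]
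Both $\Lambda_k^W$ and $\lambda_k(W)$ are concave in $k\in\{0,\ldots,d\}$. We shall often use the identity $\|\wedge^2B_w\|=\|\wedge^{p-1}A_w\|\,\|\wedge^{p+1}A_w\|$.

\begin{lemma}\label{closing}
For $X\in\Loops_N$ we have $|\tau_X(\A)|=1+O(\theta^N)$. There is $\gamma_0>0$ such that $\gamma^X\ge2\gamma_0$ on $\mathcal B_n$ whenever $N$ is large and $n\ge|X|$.
\end{lemma}
\begin{proof}
For $i$ modulo $|X|$ choose $x^i\in K$ which agrees with $\sigma^iX^\infty$ on $[-N/2,N/2]$. By H\"older continuity, $v(\sigma x^i)$ is within $O(\theta^N)$ of a unimodular multiple of $v(x^{i+1})$. All products are bounded, so these errors add. With \eqref{split} this gives $B_X=\omega v(x^0)v^*(x^0)+O(\theta^N)$, where $|\omega|=1$. The first claim follows.

On $\mathcal B_n$ a product of length at most $n$ changes by $O(nr_n)$, so $\Lambda_p^X=o(1)$ there. Choose $k$ such that $\|\wedge^2B_w\|<1/2$ at $\A$ for all factors of length $k$. This persists near $\A$, and gives $\Lambda_{p-1}^X+\Lambda_{p+1}^X\le-(\log2)/k$.
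\end{proof}

\section{Isospectral deformations}\label{iso}

In this section the tuple is a variable. The first of our two propositions is a quantitative counterpart, in higher dimensions, of the uniformity theorems of D.~Lenz \cite{Len} and of D.~Damanik and Lenz \cite{DL}.

\begin{proposition}\label{uniform}
Let $\mathcal K\subset GL_d(\C)^m$ be compact. There are $C,c>0$ with the following property. If $N_1,\ldots,N_{J+1}$ is a chain, $W\in\Loops_{N_{J+1}}$, and $w$ is a factor with $|w|\ge\lfloor N_J/3\rfloor$, then on $\mathcal K$
\[\lambda_k(w)\le\Lambda_k^W+Ce^{-cJ}\qquad(0\le k\le d).\]
If also $|w|\le N_J$, then $\lambda_k(w)\ge\Lambda_k^W-Ce^{-cJ}$.
\end{proposition}

To prove it we need a crude form of the avalanche principle of \cite{GS}.

\begin{lemma}\label{cone}
Let $H_1,\ldots,H_\ell$ be nonzero matrices, indexed cyclically. Suppose that
\[\|H_{i+1}H_i\|\ge\varepsilon\|H_{i+1}\|\|H_i\|,\qquad\|\wedge^2H_i\|\le\kappa\|H_i\|^2,\qquad\kappa<\varepsilon^2/20.\]
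Then $\rho(H_\ell\cdots H_1)\ge(\varepsilon/2)^\ell\prod\|H_i\|$. The ratio of the second to the first eigenvalue of this product has modulus at most $5^{-\ell}$.
\end{lemma}
\begin{proof}
Normalise so that $\|H_i\|=1$. The singular value decomposition gives $H_i=a_ib_i^*+E_i$, where $a_i,b_i$ are unit vectors, $a_i^*E_i=0$ and $\|E_i\|\le\kappa$. Hence $|b_{i+1}^*a_i|\ge\varepsilon-3\kappa$. If $y$ is a unit vector with $|b_i^*y|\ge\varepsilon/2$, then $\|H_iy\|\ge\varepsilon/2$, and $y'=H_iy/\|H_iy\|$ satisfies
\[|b_{i+1}^*y'|\ge(1-2\kappa/\varepsilon)(\varepsilon-3\kappa)-2\kappa/\varepsilon\ge\varepsilon/2.\]
Iteration gives the first claim. The second follows because the product of the two largest eigenvalues has modulus at most $\kappa^\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Put $n_j=\lfloor N_j/3\rfloor$, and let $a_k(j)$ be the supremum of $\lambda_k$ over the factors of length at least $n_j$. It is non-increasing in $j$, and $a_k(J+1)\ge\Lambda_k^W$. Put $e_j=\sum_k(a_k(j)-\Lambda_k^W)$. Fix $j\le J$, and write $a_k=a_k(j)$ and $\delta=e_j-e_{j+1}+1/n_j$.

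Let $w$ be a factor with $n_j\le|w|\le N_j$. Any factor of length at least $n_{j+1}$ can be cut into segments with lengths between $(L+2)N_j$ and $2(L+2)N_j$. Each segment contains $w$ at distance at least $N_j$ from both ends. Submultiplicativity gives $a_k(j+1)\le a_k-c(a_k-\lambda_k(w))$, and so
\begin{equation}\label{flat}
a_k-C\delta\le\lambda_k(w)\le a_k.
\end{equation}

Suppose that $2a_k-a_{k-1}-a_{k+1}\ge C'\delta$, where $C'$ is a large constant. Cut $W^{n_j}$ into blocks of length $n_j$. By \eqref{flat}, Lemma \ref{cone} applies to their $k$-th exterior powers with $\varepsilon=e^{-C\delta n_j}$ and $\kappa=e^{-(C'-C)\delta n_j}$. It gives $\Lambda_k^W\ge a_k-C\delta$. This inequality also holds for $k=0$ and $k=d$, by \eqref{flat} and multiplicativity.

Between two consecutive indices treated so far, $a_k$ exceeds its linear interpolant by $O(\delta)$ at most, while $\Lambda_k^W$ is concave. Hence $e_j\le C\delta$, that is,
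\[e_{j+1}\le(1-1/C)e_j+1/n_j.\]
Since $e_1$ is bounded on $\mathcal K$ we obtain $e_J\le Ce^{-cJ}$. This is the upper bound, and \eqref{flat} with $j=J$ gives the lower bound.
\end{proof}

We now place $\A$ in a family of $d+1$ complex parameters:
\[\A(g,s):=(\diag(g)+sA_1,\ldots,\diag(g)+sA_m),\qquad g\in\C^d,\ s\in\C.\]
Thus $\A=\A(0,1)$. We regard $\Lambda_k^W$ as a function of $(g,s)$, and define
\[\Omega(W,T):=\{(g,s):|s|<3,\ \Lambda_1^W<T,\ \Lambda_d^W>-T\}.\]

\begin{lemma}\label{proper}
For all $W$, $g$ and $s$ we have $\max_i|g_i|\le\exp\Lambda_1^W+C|s|$. For each $T$ there is a compact subset of $GL_d(\C)^m$ which contains $\A(g,s)$ whenever $(g,s)\in\Omega(W,T)$, $W\in\Loops_N$ and $N$ is large.
\end{lemma}
\begin{proof}
The number $\exp\Lambda_1^W$ is the spectral radius of the block cyclic matrix whose blocks are the matrices corresponding to the letters of $W$. For $s=0$ this matrix is normal, and its eigenvalues have moduli $|g_i|$. By the Bauer--Fike theorem, its spectral radius at $(g,ts)$ is within $C|s|$ of one of these $d$ numbers for $0\le t\le1$. Continuity in $t$ gives the first claim.

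The tuples in question are therefore bounded. Each letter has frequency at least $c$ in $W$, so the condition $\Lambda_d^W>-T$ bounds every determinant away from zero.
\end{proof}

Fix $T$ such that $\Lambda_1^W\le T-1$ and $\Lambda_d^W\ge1-T$ near $\A$ for all $W$. Let $\A^*$ be the tuple all of whose entries equal $I_p\oplus0$.

\begin{proposition}\label{connected}
There is a bounded connected open set $\mathcal U\subset\Mat_d(\C)^m$, containing $\A$ and $\A^*$, such that $\tau_X$ has no zero in $\mathcal U$ whenever $X\in\Loops_N$ and $N$ is large.
\end{proposition}
\begin{proof}
Call a tuple \emph{good} if there are $n,\varepsilon,\kappa$ such that the inequalities of Lemma \ref{cone} hold for $B_w$ and $B_{w'}$ whenever $ww'$ is a factor and $|w|,|w'|\in\{n,n+1\}$. This is an open condition. A long word can be cut into blocks of lengths $n$ and $n+1$. Hence a good tuple has a neighbourhood on which $\tau_X\ne0$ for all $X\in\Loops_N$ with $N$ large. By compactness it suffices to join $\A$ to $\A^*$ by a path of good tuples.

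Take a chain and a word $W$ as in Proposition \ref{uniform}. Consider the set of $(g,s)$ for which $\A(g,s)$ and $\A$ give the same characteristic polynomial to the product along $W$. It is defined by $d$ equations in $\C^{d+1}$, and its projection to the $s$-plane is proper by Lemma \ref{proper}. An irreducible component through $(0,1)$ is therefore a curve which is a finite branched covering of that plane. Lift the segment from $s=1$ to $s=0$ to a path in this curve starting at $(0,1)$.

The path lies in $\Omega(W,T)$, and $\gamma^W\ge2\gamma_0$ along it. With $n=\lfloor N_J/3\rfloor$, Proposition \ref{uniform} allows us to take
\[\varepsilon=\exp(-Cne^{-cJ}),\qquad\kappa=\exp(-2\gamma_0n+Cne^{-cJ}).\]
By Lemma \ref{proper} the constants do not depend on $J$. So for large $J$ the path consists of good tuples.

It ends at a tuple $(M,\ldots,M)$ in which the $p$-th eigenvalue of $M$ has larger modulus than the $(p+1)$-st. Every such tuple is good. Within this class we may conjugate $M$ continuously to $M_1\oplus M_2$, where $M_1$ carries the $p$ largest eigenvalues, shrink $M_2$ to zero, and then join $M_1$ to $I_p$ in $GL_p(\C)$.
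\end{proof}

\section{Proofs of main theorems}\label{proofs}

For indeterminates $E,V_1,\ldots,V_m$ put
\[S_a:=\begin{pmatrix}E-V_a&-1\\1&0\end{pmatrix},\qquad T_X(E):=\tr S_X.\]
The polynomial $T_X$ is monic of degree $|X|$. Let $m_j(X)\in\mathbb Q[V_1,\ldots,V_m]$ be the mean of the $j$-th powers of its roots.

\begin{lemma}\label{moments}
If $N$ is large, then $m_j(X)=m_j(Y)$ for all $X,Y\in\Loops_N$ and $j\le N/\log^4N$.
\end{lemma}
\begin{proof}
On $\mathcal U$ the function $\log|\tau_X|$ is pluriharmonic and at most $CN$, and it is $o(1)$ at $\A$. By Harnack's inequality,
\[H:=|Y|\log|\tau_X|-|X|\log|\tau_Y|\]
is $O(N^2)$ on compact subsets of $\mathcal U$. So is its holomorphic gradient $\partial H$.

Let $n=8LN$. On $\mathcal B_n$ both $|\tau_X|^{|Y|}$ and $|\tau_Y|^{|X|}$ are $1+o(1)$, so Lemma \ref{closing} and (T2) give $H=O(\theta^N)$ there. The plurisubharmonic function $\log|\partial H|$ is thus at most $-cN$ on the ball of radius $r_n/2$. Its maximum over a ball is a convex function of the logarithm of the radius. Applying this first at $\A$, and then along a finite sequence of balls of fixed size, we get
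\begin{equation}\label{smallH}
\log|\partial H|\le-cN/\log^3N
\end{equation}
on any fixed compact subset of $\mathcal U$, for all large $N$.

Put $z=1/E$ and consider the tuple with entries $I_{p-1}\oplus zS_a\oplus0$. It equals $\A^*$ when $z=0$. It therefore lies in $\mathcal U$ for $|z|\le z_0$ and $|V_a|\le1$, where $z_0>0$ is fixed. For this tuple
\[\tau_X=z^{|X|}T_X(1/z)+(p-1)z^{2|X|}.\]
For $1\le j\le N$, the coefficient of $z^{j-1}$ in $2\partial_zH$ is thus $|X||Y|(m_j(Y)-m_j(X))$. This is a polynomial in the $V_a$ with integer coefficients. By \eqref{smallH} and Cauchy's estimates, those coefficients have modulus less than one when $j\le N/\log^4N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $k_1,k_2,k_3$ be any chain. Lemma \ref{moments} and Proposition \ref{period} show that $\qq(N)>k_1/16$ for all large $N$. Hence $\qq(N)\to\infty$.
\end{proof}

For the rest of this section $K$ is linearly recurrent. We can then take $k_1,k_2,k_3$ to be small constant multiples of $N/\log^4N$, and the same argument gives
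\begin{equation}\label{qbounds}
cN/\log^4N\le\qq(N)\le LN.
\end{equation}

\begin{lemma}\label{rectangle}
For infinitely many $N$ there are words $f_1,f_2,h_1,h_2$ of length $N$, and a word $w$ with $|w|\le N\log^CN$, such that all four words $f_iwh_j$ are factors, the last letters of $f_1,f_2$ differ, and the first letters of $h_1,h_2$ differ.
\end{lemma}
\begin{proof}
Take a large $N$ with $\pp(N+1)-\pp(N)\le2L$. At most $2L$ factors of length $N$ can be preceded by two different letters. No factor of length $N$ has a period $k\le N/2L$: it would contain all factors of length $k+1$, so that $\pp(k+1)\le k$ and $K$ would be finite. A factor of length $N$ therefore occurs boundedly often in one of length $2LN$, and so has boundedly many left extensions by $N$ letters.

Call $\ell\ge N$ a \emph{jump} if $\qq(\ell+1)>\qq(\ell)$. For a jump, the map $\phi\colon K\to\Z/\qq(\ell+1)\Z$ is determined by any $\ell+1$ consecutive coordinates, but not by $x[0,\ell)$. Choose $x,x'\in K$ which agree on $[0,\ell)$ and have $\phi(x)\ne\phi(x')$. Necessarily $x_{-1}\ne x'_{-1}$. By the first paragraph, the pair $(x[-N,N),x'[-N,N))$ has boundedly many possible values.

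By \eqref{qbounds} there is a jump in $[n,n\log^5n)$ for every large $n$. Hence two jumps $\ell<\ell'\le N\log^CN$ give the same pair. Let $x,x',\phi$ belong to $\ell$ and let $y,y'$ belong to $\ell'$. Then $\phi(y)=\phi(y')$, since $y$ and $y'$ agree on $\ell'\ge\ell+1$ consecutive coordinates.

Let $k\ge N$ be the first nonnegative index, possibly infinite, at which $x$ and $y$ differ. If $k>\ell-N$, then $x$ agrees with $y$, and $x'$ with $y'$, on $[-N,\ell+1-N)$. This gives $\phi(x)=\phi(x')$, a contradiction. So $k+N\le\ell$, and the restrictions of $x,x',y,y'$ to $[-N,k+N)$ are the required words, with $w=x[0,k)$.
\end{proof}

Fix such words, with $N$ large, and put $n=2N+|w|$. Any $D$ elements of $\mathcal Y$ form a basis, so some $y\in\mathcal Y$ satisfies $\|B_{f_i}y\|\ge c$ and $\|y^TB_{h_j}\|\ge c$ at $\A$ for $i,j=1,2$. Define the following functions of the tuple:
\begin{gather*}
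v_i=B_{f_i}y,\qquad v_j^*=y^TB_{h_j},\qquad q_{ij}=v_j^*B_wv_i,\\
Q=q_{11}q_{22},\qquad Q'=q_{12}q_{21},\qquad\Theta=Q'\,dQ-Q\,dQ'.
\end{gather*}
They satisfy
\begin{equation}\label{wedge}
Q-Q'=(v_1^*\wedge v_2^*)(\wedge^2B_w)(v_1\wedge v_2),\qquad\Theta=Q'\,d(Q-Q')-(Q-Q')\,dQ'.
\end{equation}
For an integer $k$ let $P_k$ be the sum of the moduli of all partial derivatives of order at most $k$ of the coefficients of $\Theta$. The next two lemmas say that $P_k$ is unusually small near $\A$, but not at commuting tuples. The first rests on a cross-ratio inequality of the type used in \cite{BR}.

\begin{lemma}\label{upper}
For fixed $k$ we have $P_k\le C\theta^N\|\wedge^2B_w\|$ on the ball of radius $r_n/2$ about $\A$.
\end{lemma}
\begin{proof}
We first work at $\A$. Choose $x^{ij}\in K$ with $x^{ij}[-N,|w|+N)=f_iwh_j$. By \eqref{split}, $v_i$ and $v_j^*$ are within $O(\theta^N)$ of multiples of $v(x^{ij})$ and $v^*(\sigma^{|w|}x^{ij})$ respectively. In particular $c\le|q_{ij}|\le C$. By \eqref{wedge}, moving the four vectors by $O(\theta^N)$ changes $Q/Q'$ by $O(\theta^N\|\wedge^2B_w\|)$. Rescaling them does not change it.

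If we substitute the vectors belonging to $x^{11}$ and $x^{22}$, then $|Q|=1\ge|Q'|$ by \eqref{split}. If we substitute those belonging to $x^{12}$ and $x^{21}$, then $|Q'|=1\ge|Q|$. Hence $|Q|^2-|Q'|^2=O(\theta^N\|\wedge^2B_w\|)$ at $\A$.

By (T2), the pluriharmonic function $\log|Q/Q'|$ satisfies the same bound throughout $\mathcal B_n$, the norm being evaluated at the centre. Its derivatives on the smaller ball lose only a factor $r_n^{-C}=e^{o(N)}$. Since $\Theta=QQ'\,d\log(Q/Q')$, the lemma follows from (T1).
\end{proof}

\begin{lemma}\label{lower}
There is $k_0$, depending only on $\gamma_0$, with the following property. Let $g$ range over a compact subset of $(\C\setminus\{0\})^d$. Number its coordinates by decreasing modulus, and suppose that $z=g_{p+1}/g_p$ has $|z|\le e^{-\gamma_0}$. Then for large $N$
\[P_{k_0}(\A(g,0))\ge n^{-C}|g_1\cdots g_p|^{4n}|z|^{|w|}.\]
\end{lemma}
\begin{proof}
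Let $E_{ij}$ denote the elementary matrices. To the matrix indexed by the last letter $a$ of $f_1$ add $t\diag(g)E_{p+1,p}$. To the matrix indexed by the first letter $b$ of $h_1$ add $t'\diag(g)E_{p,p+1}$. We evaluate all derivatives at $t=t'=0$, and divide each $B_i$ by $g_1\cdots g_p$.

The unperturbed matrix $B_i$ is diagonal. It has eigenvalue $1$ on $e=e_1\wedge\cdots\wedge e_p$ and eigenvalue $z$ on $e'=e_1\wedge\cdots\wedge e_{p-1}\wedge e_{p+1}$. Its other eigenvalues have modulus at most $|z|$. Let $y_e\ne0$ be the $e$-coordinate of $y$.

The first perturbation sends $e$ to $e'$, and nothing to $e$. The second sends $e'$ to $e$, and kills $e$. Up to $O(N)$ monomials in the $g_i^{\pm1}$, each of size $O(|z|^N)$, we therefore have
\begin{align*}
\partial_t(v_1\wedge v_2)&=\pm y_e^2\,\xi(z)\,e\wedge e',&\partial_{t'}(v_1\wedge v_2)&=0,\\
\partial_{t'}(v_1^*\wedge v_2^*)&=\pm y_e^2\,\xi^*(z)\,(e\wedge e')^*,&\partial_t(v_1^*\wedge v_2^*)&=0.
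\end{align*}
Here the coefficient of $z^j$ in $\xi$ is the difference between the indicators that the $j$-th letter from the end of $f_1$, and of $f_2$, is $a$. The coefficient of $z^{j-1}$ in $\xi^*$ is defined likewise from $b$ and the $j$-th letters of $h_1,h_2$. Thus
\[\xi\xi^*=zF(z),\qquad F(z)=1+\sum_{j\ge1}c_jz^j,\qquad|c_j|\le j+1.\]
Both wedge products vanish at $t=t'=0$. So \eqref{wedge} gives
\[\partial_t\big(\Theta(\partial_{t'})\big)=Q'\,\partial_t\partial_{t'}(Q-Q')=\pm y_e^8z^{|w|+1}F(z)+\mathcal R.\]
The remainder $\mathcal R$ is a sum of $n^{O(1)}$ monomials, each of degree $O(n)$ and size $O(|z|^{N+|w|})$.

The power series $F$ with these coefficient bounds form a compact family of nonzero holomorphic functions on the unit disc. Hence there are $k_0$ and $c$ such that $\max_{j<k_0}|F^{(j)}(z)|\ge c$ whenever $|z|\le e^{-\gamma_0}$. By Leibniz's rule, some derivative of the main term with respect to $g_{p+1}$, of order less than $k_0$, has modulus at least $cn^{-k_0}|z|^{|w|}$. The same derivative of $\mathcal R$ is at most $n^{O(1)}|z|^{N+|w|}$, which is negligible.
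\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We derive a contradiction from the assumptions in force. Take the longest chain $N_j=9(20L)^{j-1}$ with $N_{J+1}\le\sqrt N$, so that $J\ge c\log N$. Choose $W\in\Loops_{N_{J+1}}$, and write $\Lambda_k=\Lambda_k^W$ and $\Omega=\Omega(W,T+1)$. By Proposition \ref{uniform} and Lemma \ref{proper} there is $\alpha\in(0,\frac12]$ such that on $\Omega$
\begin{equation}\label{majorant}
\log\|\wedge^kA_U\|\le|U|\Lambda_k+Cn^{1-\alpha}
\end{equation}
for every factor $U$ of length at most $n$. For $|U|<\sqrt N$ this is trivial. Put
\[M:=\frac{8N+2|w|}n\,\Lambda_p+\frac{|w|}n\,(\Lambda_{p-1}+\Lambda_{p+1}).\]

A derivative of bounded order of a matrix product is a sum of $n^{O(1)}$ products, in each of which boundedly many letters have been altered. Thus \eqref{wedge} and \eqref{majorant} show that, for a suitable $C$, the plurisubharmonic function
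\[u(g,s):=\tfrac1n\log P_{k_0}(\A(g,s))-Cn^{-\alpha}\]
satisfies $u\le M$ on $\Omega$.

Now let $|g|\le cr_n$ and $|s-1|\le cr_n$. There $\|B_U\|\ge c$ for factors $U$ of length $n$, so $\Lambda_p\ge-Cn^{-\alpha}$ by \eqref{majorant}. Lemma \ref{upper} and \eqref{majorant} then give $u\le M-\eta$, where $\eta=cN/n\ge\log^{-C}N$. By Lemma \ref{closing} and the choice of $T$, the remaining hypothesis of Proposition \ref{transfer} holds once $c$ is small.

That proposition yields a point $(g,0)\in\Omega$ at which $\gamma^W>\gamma_0$ and $u\le M-\log^{-C}N$. At this point $e^{nM}=|g_1\cdots g_p|^{4n}|z|^{|w|}$ in the notation of Lemma \ref{lower}, so that lemma gives $u\ge M-Cn^{-\alpha}$. For large $N$ these inequalities are incompatible.
\end{proof}

\section{Applications to extremal sequences}\label{appl}

Following \cite{Mor13}, call a one-sided sequence $x$ \emph{weakly extremal} for $\A$ if $\|A_{x[0,n)}\|^{1/n}\to\varrho(\A)$.

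\begin{corollary}
Let $\A\notin\mathcal N$. No aperiodic sequence of any of the following kinds is weakly extremal for $\A$:
\begin{enumerate}
\item linearly recurrent sequences;
\item uniformly recurrent morphic sequences, including fixed points of primitive substitutions and uniformly recurrent automatic sequences;
\item Sturmian sequences, and their images under non-erasing morphisms.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case the sequence generates an infinite minimal subshift $K$. If it is weakly extremal, then every limit of its empirical measures is maximising \cite[Appendix]{Mor13}, so $K\subseteq Z_\A$. Case (1) is now Theorem \ref{main}. A uniformly recurrent morphic sequence is primitive substitutive \cite{Dur} and hence linearly recurrent \cite{DHS}, which gives (2).

A Sturmian subshift has $\pp(n)=n+1$. If $q_k$ are the denominators of the convergents of its slope, then $\rr(n)=q_{k+1}+q_k+n-1$ for $q_k\le n<q_{k+1}$ \cite{MH}. So it satisfies the hypotheses of Theorem \ref{second}, and these pass to its image $K$ under a non-erasing morphism $\pi$.

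Let $W_k$ be the standard word of length $q_k$, whose square is a factor of the Sturmian subshift. For fixed $N$ and all large $k$, the word $\pi(W_k)$ is read along a closed walk in $G_N$, so $\qq(N)$ divides its length. The vectors of letter counts of $W_k$ and $W_{k+1}$ form a basis of $\Z^2$. Hence $\qq(N)$ divides $|\pi(a)|$ for each letter $a$. Thus $\qq$ is bounded, contrary to Theorem \ref{second}.
\end{proof}

\appendix
\section{Periodic Jacobi matrices}\label{jacobi}

This appendix concerns only the subshift $K$. Its result is suggested by the fact that Schr\"odinger operators over such subshifts have infinitely many spectral gaps \cite{Kot,Len,DL}, which are labelled by combinations of word frequencies. We need a statement at a single finite scale, and obtain it by making the coupling constant infinite.

\begin{proposition}\label{period}
There is $C_0=C_0(L)$ with the following property. Let $k_1,k_2,k_3$ be a chain, and let $C_0k_3\le R\le N$. If $m_j(X)=m_j(Y)$ for all $X,Y\in\Loops_N$ and $j\le R$, then $\qq(N)>k_1/16$.
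\end{proposition}
\begin{proof}
Suppose that $q:=\qq(N)\le k_1/16$. Constants in this proof depend only on $L$.

We work over the real closed field $\mathbb K$ of Hahn series with real coefficients and real exponents. It has a non-archimedean absolute value, trivial on $\R$, with residue field $\R$. Fix $t\in\mathbb K$ with $|t|>1$ and put $V_a=at$.

A \emph{disc} is a set $D=\{E:|E-c|\le r\}$ with $r>0$. Its \emph{classes} are the sets $\{E:|E-c'|<r\}$ with $c'\in D$. Discs and classes are intervals of $\mathbb K$. For a polynomial $P$, the quantity $|P(E)|$ has a constant value $|P|_D$ outside finitely many classes of $D$. After rescaling $D$ to the unit disc and $P$ to norm one, $P$ reduces to a real polynomial. If all roots of $P$ lie in $\mathbb K$, then the roots of the reduction record how many lie in each class.

Let $P_w$ be the characteristic polynomial of the tridiagonal matrix with diagonal entries $V_{w_i}$ and off-diagonal entries $1$. For real $\vartheta$, the polynomial $T_X-2\cos\vartheta$ is the characteristic polynomial of the Hermitian matrix obtained by adding corner entries $e^{\pm i\vartheta}$. All of these polynomials split over $\mathbb K$. By interlacing, the numbers of roots of $P_{ww'}$ and of $P_wP_{w'}$ in an interval differ by at most two. The same is true of $P_X$ and $T_X$.

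For $X\in\Loops_N$ let $\nu_X$ be the normalised counting measure of the roots of $T_X$, and put
\[\ell_X(D):=\frac{\log|T_X|_D}{|X|}=\int\log\max\{r,|c-x|\}\,d\nu_X(x).\]
Let $\beta$ be the supremum of $\ell_X(D)$ over all $D$ and all $X,Y\in\Loops_N$ such that $\ell_X(D)\ne\ell_Y(D)$. Every root has absolute value at most $|t|$, so $\beta\le\log|t|$.

\emph{Step 1: $\beta>0$.} Take $X,Y$ as in Lemma \ref{loops}. By Fricke's identity,
\[\Delta:=\tr(S_{YX}^{-1}S_{XY})-2=T_X^2+T_Y^2+T_{XY}^2-T_XT_YT_{XY}-4.\]
Deleting the common prefix and suffix of $XY$ and $YX$ leaves words $aUb$ and $a'U'b'$ with $a\ne a'$ and $b\ne b'$. Hence
\[\Delta+2=\tr\left(S_{U'}^{-1}\begin{pmatrix}1&0\\V_b-V_{b'}&1\end{pmatrix}S_U\begin{pmatrix}1&V_{a'}-V_a\\0&1\end{pmatrix}\right).\]
So $\Delta$ has degree $2|U|$ and leading coefficient $\delta=(V_b-V_{b'})(V_{a'}-V_a)$, with $|\delta|>1$. For real $c\in(-2,2)$, symmetry of the resultant gives
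\[\prod_{T_X(x)=c}|\Delta(x)|=|\delta|^{|X|}\prod_{\Delta(y)=0}|T_X(y)-c|,\]
where the roots $y$ are taken in $\mathbb K[i]$. For all but finitely many $c$ the last product is at least one. There is therefore $x\in\mathbb K$ with $|T_X(x)|\le1<|\Delta(x)|$. Then $|T_Y(x)|>1$ or $|T_{XY}(x)|>1$, and a small disc about $x$ shows that $\beta>0$.

\emph{Step 2: a disc with many occupied classes.} For fixed centre, $\ell_X$ is a piecewise affine function of $\log r$ with right derivative $\nu_X(D)$. Every root of every $T_X$ is thus the centre of a unique disc on which $\ell_X=\beta$. On larger discs all the functions $\ell_Y$ agree. We obtain finitely many disjoint discs $D_i$, with centres $c_i$, which contain all the roots. On each of them $\ell_X(D_i)=\beta$ for every $X$, and $\nu_i:=\nu_X(D_i)>0$ does not depend on $X$. Since $|X|\nu_i$ is always an integer, $n_i:=q\nu_i$ is a positive integer by Lemma \ref{loops}.

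For some $i$, and some $X,Y$, the measures $\nu_X$ and $\nu_Y$ differ on a class of $D_i$. Indeed, suppose not. Replace each occupied class by a disc within it which contains its roots. The functions $\ell_X$ then agree except on subdiscs of these finitely many discs, where they are bounded by a constant less than $\beta$. This contradicts the definition of $\beta$. Fix such $X,Y$, and say that $i=1$. Write $D=D_1$ and $\nu=\nu_1\ge1/q$, and let $r$ be the radius of $D$.

Let $y$ be an affine coordinate which vanishes at $c_1$ and makes $D$ the unit disc. The polynomial $\prod(E-c_i)^{n_i}$ has degree $q$, and its norm on every $D_i$ is $e^{q\beta}$. Let $F$ be a scalar multiple of it which reduces to $y^{n_1}$ on $D$. Put $k=\lfloor R/q\rfloor$.

For $1\le j\le kn_1$ the polynomial $F^ky^{-j}$ has degree at most $R$, so its integral against $\nu_X-\nu_Y$ vanishes. Its absolute value is less than one on the discs other than $D$. Reducing, we get a nonzero signed measure on $\R$ whose moments of order less than $kn_1$ vanish. Such a measure has more than $kn_1$ atoms. Hence
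\begin{equation}\label{many}
\text{the roots of $T_XT_Y$ meet more than $R\nu/2$ classes of $D$.}
\end{equation}

\emph{Step 3: a short barrier.} Let $\#w$ be the number of roots of $P_w$ in $D$. Cut $X$ into at most $2|X|/k_1$ factors of length at most $k_1$. By interlacing, one of them has $\#w\ge\nu k_1/2-2\ge6$. So every word which contains a factor of length $Lk_1$ has at least two roots in $D$. On the other hand, a factor $w$ of length at most $k_3$ has at least $|X|/(2Lk_3)$ disjoint occurrences in $X$, so $\#w\le Ck_3\nu$. By interlacing this bound extends to factors of length at most $Lk_3$.

For positions $i<l$ in a sequence, let $P_{il}$ be the polynomial of the word lying strictly between them, and put $b_{il}=r|P_{il}|_D$. For $i<j<k<l$ we have the Pl\"ucker relation
\begin{equation}\label{plucker}
P_{ik}P_{jl}=P_{il}P_{jk}+P_{ij}P_{kl}.
\end{equation}
The $(j,k)$ entry of the resolvent of the symmetric matrix defining $P_{il}$ is $P_{ij}P_{kl}/P_{il}$. Outside finitely many classes of $D$, the spectral theorem bounds it by $1/r$. Thus
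\begin{equation}\label{green}
b_{ij}b_{kl}\le b_{il}.
\end{equation}
Also $P_{il}''=2\sum_{i<j<k<l}P_{ij}P_{jk}P_{kl}$. If $P_{il}$ has at least two roots in $D$, then its reduction has nonzero second derivative, so $r^2|P_{il}''|_D=|P_{il}|_D$. In that case \eqref{green} gives $b_{jk}\ge1$ for some $i<j<k<l$.

Call a word $u$ a \emph{barrier} if $r|P_u|_D>1$. Since $|T_X|_D>1$, we have $|T_{X^j}|_D=|T_X|_D^j\to\infty$. Moreover $T_w=P_w-P_{w'}$, where $w'$ is $w$ without its end letters. So $X^\infty$ contains a barrier.

Let $u$ be a shortest one, lying between positions $i$ and $l$. By \eqref{plucker}, $b_{il}b_{jk}\le1$ and hence $b_{jk}<1$ whenever $i<j<k<l$. Therefore $\#u\le1$, and so $|u|<Lk_1$. It follows that $u$ is a factor of $K$, and that it occurs in every factor of length $Lk_2$.

\emph{Step 4: few classes are occupied.} If $b_{jk}>1$, then \eqref{plucker} and \eqref{green} show that $P_{ik}P_{jl}$ and $P_{il}P_{jk}$ have the same reduction. So they have equally many roots in each class of $D$.

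Consider a class which contains no root of $P_u$, and a word which begins and ends with $u$. By induction, its number of roots in that class is the sum of the numbers for the words spanned by consecutive occurrences of $u$ within it. All such spanned words in $X^\infty$ and $Y^\infty$ have length at most $Lk_2+2\le k_3$. They therefore occur in one factor $w_0$, of length at most $Lk_3$, which begins and ends with $u$.

Suppose that the class contains no root of $P_{w_0}$ either. By interlacing, it then contains a bounded number of roots of $T_{X^j}$ as $j\to\infty$. But $T_{X^j}$ has the same reduction as $T_X^j$, so the class contains no root of $T_X$. The same holds for $T_Y$. The roots of $T_XT_Y$ thus meet at most $1+\#w_0\le Ck_3\nu$ classes. For large $C_0$ this contradicts \eqref{many}.
\end{proof}

\section{A two-constants estimate}\label{pluri}

The functions $\Lambda_k^W$ are not pluriharmonic where moduli of eigenvalues coincide, so the usual two-constants theorem cannot be applied to the difference $u-M$ of \S\ref{proofs}. However, they depend on $d+1$ variables through only $d$ holomorphic functions, and this is enough. We use the Bedford--Taylor calculus for continuous plurisubharmonic functions \cite{BT}. The functional $\mathcal E$ below is the standard Monge--Amp\`ere energy (see for example \cite{BB}), and the integration by parts is due to Z.~B\l ocki \cite{Blo}.

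For $W\in\Loops_N$, with $N$ large, define on $\Omega=\Omega(W,T+1)$
\[\zeta:=\min\{(T-\Lambda_1^W)_+,\ (\Lambda_d^W+T)_+,\ (\gamma^W-\gamma_0)_+\}.\]

\begin{proposition}\label{transfer}
There is $c>0$, independent of $W$, with the following property. Let $M=\sum c_k\Lambda_k^W$ with $0\le c_k\le10$. Let $u\le M$ be plurisubharmonic on $\Omega$, with $e^u$ continuous. Let $\eta>0$ and $0<r<\frac12$. Suppose that the set $\{|g|\le r,\ |s-1|\le r\}$ lies in $\Omega$, and that $\min\{M-u,\zeta\}\ge\eta$ on it. Then at some point $(g,0)\in\Omega$,
\[\min\{M-u,\zeta\}\ge c\left(\frac{\eta}{\log(1/r)}\right)^{d+1}.\]
\end{proposition}
\begin{proof}
Write $\zeta=\min_i(F_i-G_i)_+$, where the pairs $(F_i,G_i)$ are
\[(T,\Lambda_1^W),\qquad(\Lambda_d^W,-T),\qquad(2\Lambda_p^W-\gamma_0,\Lambda_{p-1}^W+\Lambda_{p+1}^W).\]
Put
\[\varphi:=M+\sum_i\max\{F_i,G_i\},\qquad f:=\min\{M-u,\zeta\}\ge0,\qquad\psi:=\varphi-f.\]
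The logarithm of the spectral radius of a holomorphic family of matrices is plurisubharmonic. Applying this to exterior powers of companion matrices, we see that $\varphi$ is a continuous plurisubharmonic function of the $d$ coefficients of the characteristic polynomial of the product along $W$. Smoothing in those $d$ variables shows that $(dd^c\varphi)^{d+1}=0$.

The function $\psi$ is the maximum of $u+\sum\max\{F_i,G_i\}$ and the three functions $\varphi-(F_i-G_i)_+$. Each of these is plurisubharmonic, so $\psi$ is continuous and plurisubharmonic. By Lemma \ref{proper}, the support of $f$ over any compact subset of $\{|s|<3\}$ is compact in $\Omega$.

Let $\Omega_s$ be the slice of $\Omega$ over $s$, and define
\[\mathcal E(s):=\sum_{j=0}^d\int_{\Omega_s}(\psi-\varphi)\,(dd^c\psi)^j\wedge(dd^c\varphi)^{d-j}\le0.\]
For smooth functions, $dd^c\mathcal E$ is the direct image of $(dd^c\psi)^{d+1}-(dd^c\varphi)^{d+1}$. Mollification preserves the compactness of the support of $f$, and mixed Monge--Amp\`ere measures are continuous under locally uniform convergence. So $\mathcal E$ is continuous and the same formula holds in our case. Hence $\mathcal E$ is subharmonic.

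Fix $s$ with $|s-1|\le r$. By Lemma \ref{proper} there is $R_0\ge1$, independent of $W$, such that $|g|\le R_0$ on $\Omega$. Put $v(g)=\log(\max\{|g|,r\}/R_0)\le0$. Then $\|v\|_\infty\le C\log(1/r)$, and $(dd^cv)^d$ is a measure of constant positive mass on the sphere $|g|=r$.

We have $dd^cf^{k+1}\ge-(k+1)f^k\,dd^c\psi$ for $k\ge1$. If $S$ is a product of $d-1$ factors, each equal to $dd^cv$ or $dd^c\psi$, then integration by parts on $\Omega_s$ gives
\[\int f^{k+1}\,dd^cv\wedge S=\int v\,dd^cf^{k+1}\wedge S\le(k+1)\|v\|_\infty\int f^k\,dd^c\psi\wedge S.\]
Using this $d$ times, we obtain
\[c\eta^{d+1}\le\int f^{d+1}(dd^cv)^d\le C\log^d(1/r)\int f\,(dd^c\psi)^d\le C\log^d(1/r)\,|\mathcal E(s)|.\]
In the disc $|s|<3$, the harmonic measure of $\{|s-1|\le r\}$ seen from $0$ is at least $c/\log(1/r)$. Therefore
\[\mathcal E(0)\le-c\left(\frac\eta{\log(1/r)}\right)^{d+1}.\]

On the slice $s=0$ the functions $\Lambda_k^W$, and so also $\Omega_0$ and $\zeta$, do not depend on $W$. There $\varphi$ and $\psi$ are uniformly bounded, and $f$ is supported in a fixed compact subset of $\Omega_0$. The Chern--Levine--Nirenberg inequality now gives $|\mathcal E(0)|\le C\max_gf(g,0)$, and the proposition follows.
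\end{proof}

\end{document}
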